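# The second eigenvalue of random geometric graphs on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second adjacency eigenvalue of the spherical random geometric graph $G(n,d,p)$ up to a factor $1+o(1)$, in every dimension, whenever $np\gg\log n$. For $p\to0$, the graph is asymptotically Ramanujan exactly when $d\ge(2-o(1))\,np\log(1/p)$. Below this dimension its leading eigenvectors correlate with the latent positions. We also prove the optimal-order norm bound for $np\gtrsim\log n$, as conjectured by Fernandez and Zhu. The main tool is a theorem that locates the spectrum of a random kernel matrix without any smoothness assumption on the kernel.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent uniform points of $S^{d-1}$, $d\ge3$, and put $t=\langle X_1,X_2\rangle$. For $0<p\le1/2$, define $\tau$ by $\mathbb P(t\ge\tau)=p$. The graph $G(n,d,p)$ joins $i\ne j$ when $\langle X_i,X_j\rangle\ge\tau$. Let $A$ be its adjacency matrix and $\bar A=A-\mathbb EA$. Eigenvalues are listed in decreasing order. Set
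$$\beta=\mathbb E[t\,1_{t\ge\tau}],\qquad v=\sqrt{np(1-p)},\qquad \theta=\frac{n\beta}{v},\qquad w=\frac{d\beta^2}{p(1-p)}\in[0,1].$$
The number $\beta$ is the largest nonconstant eigenvalue of the integral operator with kernel $1_{\langle x,y\rangle\ge\tau}$. It has order $p\tau$ for small $p$.

### Previous results

For Erdős–Rényi graphs, $\|\bar A\|=O(\sqrt{np})$ when $np\gtrsim\log n$ [FO], and $\|\bar A\|\sim2v$ when $np\gg\log n$ [FK, BBK]. Geometric graphs can be compared directly with these when $d$ exceeds $(np)^2$ by logarithmic factors [ABI].

In lower dimensions, Liu, Mohanty, Schramm and Yang [LMSY] bounded the nontrivial eigenvalues by $O(np\tau+\sqrt{np}\log^4n)$ under additional hypotheses. Bangachev and Bresler [BB] treated $p=1/2$ up to logarithmic factors.

The best general bound I know is due to Fernandez and Zhu [FZ]:
$$\|\bar A\|=O\big(\sqrt{np\log n}+np\tau\big)\qquad(np\ge C\log n,\ p\le p_0).$$
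They conjecture that the true scale is $\max\{\sqrt{np},n\beta\}$. They also prove consistent spectral recovery of the latent positions for $\log(1/p)\ll d\ll np\log(1/p)/\log n$. This is a factor $\log n$ short of the impossibility threshold $d\asymp np\log(1/p)$ of Mao and Zhang [MZ].

Cao and Zhu [CZ] proved a semicircle law for sparse graphs with $d\gtrsim np\log(1/p)$. This does not control the extreme eigenvalues.

### New results

**Theorem 1.** Let $d\ge3$ and $0<p\le1/2$ depend arbitrarily on $n$.

(a) For all $c,D>0$ there is $C$ such that, if $np\ge c\log n$, then
$$\mathbb P\big(\|\bar A\|>C\max\{\sqrt{np},n\beta\}\big)\le n^{-D}.$$

(b) If $np/\log n\to\infty$, then $\lambda_2(A)$ and $\|\bar A\|$ both equal $(1+o(1))\Lambda v$ in probability, where
$$\Lambda=\inf_{u>\theta}\Big(u+\frac{w}{u-\theta}+\frac{1-w}{u}\Big).$$

(c) If in addition $p\to0$, then in probability
$$\frac{\lambda_2(A)}{\sqrt{np}}=(1+o(1))\begin{cases}2,&\theta\le1,\\ \theta+1/\theta,&\theta>1.\end{cases}$$
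Here $\theta^2\sim2np\log(1/p)/d$ when $d\gg\log(1/p)$. Moreover, $\max_{i\ge2}|\lambda_i(A)|/\sqrt{np}\to2$ in probability if and only if
$$\liminf\frac{d}{2np\log(1/p)}\ge1.$$

Part (a) proves the conjecture of [FZ], and (b) gives the sharp constant. The conclusion of (b) fails when $np$ is a small multiple of $\log n$, already in the Erdős–Rényi limit $d\to\infty$ [ADK].

Let $\mathbf X$ be the $n\times d$ matrix with rows $X_i$. Let $\Pi$ be the projection onto $d$ leading eigenvectors of $\bar A$.

**Theorem 2.** Suppose $p\to0$, $np\gg\log n$, $d\gg\log(1/p)$, and $\theta\to\theta_*\in(0,\infty]$. Write $\bar A=d\beta(\mathbf X\mathbf X^\top-I)+W$. Then, in probability,
$$\|W\|=2\sqrt{np}+o(n\beta),\qquad \frac{\|\Pi\mathbf X\|_F^2}{\|\mathbf X\|_F^2}\to\big(1-\theta_*^{-2}\big)_+ .$$

In particular, spectral recovery is consistent throughout $\log(1/p)\ll d\ll np\log(1/p)$.

The method also applies to inner-product kernel matrices, whose limiting spectral distributions were found in [CS, LY]. Convergence of the norm was proved for odd differentiable kernels with Gaussian data and $n\asymp d$ [FM], and for analytic kernels with $\pm1$ data and $n\asymp d^\ell$ [KNH]. For spherical data we need no regularity.

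**Theorem 3.** Let $f$ be measurable and polynomially bounded, with orthonormal Hermite coefficients $a_j$. Fix $\ell\ge1$ and let $\ell!\,n/d^\ell\to\gamma\in(0,\infty)$. Let $f_{\ge\ell}$ be $f$ minus its projection onto polynomials of degree $<\ell$, taken in $L^2$ of the law of $\sqrt d\,t$. Then the spectrum of
$$\big(n^{-1/2}f_{\ge\ell}(\sqrt d\langle X_i,X_j\rangle)1_{i\ne j}\big)_{i,j\le n}$$
converges in Hausdorff distance, in probability, to the support of its limiting spectral distribution.

### Method

Our results parallel an idea of Feldman [F]: expand a possibly discontinuous entrywise transformation in the orthogonal polynomials of the entry distribution. The linear response is the signal, and the rest acts as noise, through its $L^2$ norm alone. Theorem 2 is such a decomposition for the threshold function.

In [F] the noise has independent entries, so the Bai–Yin theorem controls it. Here the signal and the noise are functions of the same points, and most of our work goes into a replacement for that theorem. After Poissonization, the resolvent satisfies an exact identity (Section 4). The identity shows that the expected spectral mass of a forbidden interval halves whenever the interval shrinks slightly (Section 5). Iterating excludes all outliers. Excluding eigenvalues through an identity for expected resolvents goes back to Haagerup and Thorbjørnsen [HT].

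**Conventions.** All objects depend on $n\to\infty$, possibly along a subsequence. A quantity is *negligible* if it is $O(n^{-D})$ for every $D$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Our random variables are bounded by polynomials in $n$ and the number of sample points, so such complements contribute negligibly to fixed moments. The Cauchy transform of a measure $\nu$ is $\int(z-x)^{-1}d\nu(x)$.

## 2. A general theorem

Let $(\Omega,\mu)$ be a standard probability space with a transitive group of measure-preserving bijections. Let $k$ be a real symmetric kernel invariant under this group. For independent samples $X_i\sim\mu$, put
$$H_{ij}=k(X_i,X_j)1_{i\ne j},\qquad Tf(x)=n\int k(x,y)f(y)\,d\mu(y),\qquad\psi_x=\sqrt n\,k(x,\cdot).$$
Thus $Tf(x)=\sqrt n\langle\psi_x,f\rangle$. Pairings are bilinear, also for complex arguments.

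By transitivity, neither $\sigma=\|\psi_x\|_2$ nor the spectral measure $\pi_n$ of $T$ at $\psi_x$ depends on $x$. We use two hypotheses.

**(H1)** $\sigma$ and $\|T\|$ are bounded, $\pi_n\to\pi$ weakly, and $\operatorname{spec}T\cup\{0\}\to\Theta$ in Hausdorff distance.

**(H2)** $\|k\|_\infty\le n^C$, and $k(X_1,X_2)^2+|\langle\psi_{X_1},\psi_{X_2}\rangle|\le\rho$ w.o.p., where $\rho\log n\to0$.

Given the bounds in (H1), its convergence statements always hold along a subsequence. We may assume $\rho\ge1/n$.

Define
$$\Phi(u)=u+\int\frac{d\pi(\lambda)}{u-\lambda}.$$
Call $u\in\mathbb R\setminus\Theta$ *regular* if $\Phi'(u)>0$, and set
$$\Sigma=\mathbb R\setminus\{\Phi(u):u\text{ regular}\}.$$
The same description of the spectrum appears for deformed Wigner matrices [CDFF].

**Theorem 4.** Assume (H1) and (H2) with $\rho\le(\log n)^{-200}$. Then $\operatorname{spec}H\to\Sigma$ in Hausdorff distance, in probability.

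We first record some deterministic facts. For $z\in\mathbb C^+$, the equation $\Phi(\omega)=z$ has a unique solution $\omega(z)\in\mathbb C^+$, and this solution is analytic in $z$ [Bi]. Taking imaginary parts and using Cauchy–Schwarz gives
$$\operatorname{Im}\omega(z)\ge\operatorname{Im}z,\qquad\int\frac{d\pi(\lambda)}{|\omega(z)-\lambda|^2}<1,\qquad|\omega(z)-z|^2\le\pi(\mathbb R).\tag{1}$$
Hence, for real $\lambda$, the function $1/(\omega(z)-\lambda)$ is the Cauchy transform of a probability measure $\mathcal M_\lambda$.

Define $\Phi_n$ and $\omega_n$ from $\pi_n$ in the same way. By (1) and uniqueness, $\omega_n\to\omega$ pointwise. By (1) and Cauchy's estimate, $|\omega_n'(z)|\le1+\sigma/\operatorname{Im}z$.

**Lemma 5.**

(i) Let $u$ be regular and $E=\Phi(u)$. Then $\omega$, and $\omega_n$ for large $n$, extend analytically to a fixed disc about $E$. The extensions are uniformly bounded and real on the real axis, and $\omega(E)=u$. In particular, $\operatorname{supp}\mathcal M_0\subset\Sigma$.

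(ii) If $E\in\Sigma\setminus\operatorname{supp}\mathcal M_0$, then $\omega$ extends analytically near $E$, and $\lambda=\omega(E)$ lies in $\Theta\setminus\{0\}$. Moreover, $\pi(\{\lambda\})=0$ and $\mathcal M_\lambda(\{E\})>0$.

(iii) We have $\max\Sigma=\inf_{u>\max\Theta}\Phi(u)$ and $\min\Sigma=\sup_{u<\min\Theta}\Phi(u)$. If $E=\max\Sigma$ in (ii), then $\lambda=\max\Theta$.

*Proof.* (i) We have $\Phi_n\to\Phi$ uniformly near $u$, and $\Phi'(u)>0$. So the local inverses exist on a fixed disc and preserve the real axis and the upper half-plane. By uniqueness they equal $\omega_n$ and $\omega$. The last claim follows because $u\ne0$.

(ii) Near $E$, the function $1/\omega$ is analytic and is real with negative derivative on the real axis. It is nonzero by (1). So $\omega$ is analytic near $E$, with $\omega(E)\neq 0$ and $\omega'(E)>0$.

If $\omega(E)\notin\Theta$, differentiating $\Phi(\omega(z))=z$ shows that $\omega(E)$ is regular, contrary to $E\in\Sigma$. By (1), $\lambda$ is not an atom of $\pi$. Finally, $1/(\omega(z)-\lambda)$ has a pole at $E$.

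(iii) The function $\Phi$ is convex on $(\max\Theta,\infty)$, and the regular points there form an interval $(u_*,\infty)$. Its image is $(E_*,\infty)$, where $E_*$ is the stated infimum, and $\omega(E)\to u_*$ as $E\downarrow E_*$.

If $E_*\notin\Sigma$, then (i) would make $u_*$ regular, which is impossible. So $E_*=\max\Sigma$. In case (ii), $\lambda=u_*\ge\max\Theta$, so equality holds. The lower edge is symmetric. ∎

## 3. Concentration

Throughout Sections 3–5 we assume (H1) and (H2), and put $\kappa=(\rho\log n)^{1/8}\to0$.

We Poissonize. Let $N\sim\mathrm{Poisson}(n)$, let $H$ be built from $X_1,\dots,X_N$, and let $H^+$ include one further independent point $X_0$. Write
$$G=(z-H)^{-1},\qquad\mathbf k=(k(X_0,X_j))_{1\le j\le N}.$$
Since $\mathbb P(N=n)\asymp n^{-1/2}$, statements holding w.o.p. transfer to $N=n$.

The estimates of this section are proved conditionally on $N=n'$, uniformly for $n'=n+O(n^{2/3})$. They therefore also hold unconditionally.

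**Lemma 6.** Let $V,V'$ be i.i.d. vectors in a real Hilbert space, with $\|V\|\le K$ and $\mathbb P(|\langle V,V'\rangle|>\epsilon)\le q$. For every unit vector $e$,
$$\mathbb P(\langle V,e\rangle>2\sqrt\epsilon)\le K\sqrt{q/(3\epsilon)}.$$

*Proof.* Let $\mathcal A$ be this event, $a$ its probability, and $\mathcal A'$ the same event for $V'$. Then
$$4\epsilon a^2\le\|\mathbb EV1_{\mathcal A}\|^2=\mathbb E\langle V,V'\rangle1_{\mathcal A}1_{\mathcal A'}\le\epsilon a^2+qK^2.\qquad∎$$

Call a deterministic real function $a$ *tame* if $\|a\|_2\le C$, $\|a\|_\infty\le n^C$, and $a(X_1)^2\le Cn\rho$ w.o.p. Its sample vector is $\mathbf a=(a(X_j)/\sqrt n)_{j\le N}$.

**Lemma 7.**

(i) The functions $\psi_x$, and $Tf$ for real $f$ with $\|f\|_2\le C$, are tame.

(ii) For tame $a,a'$, we have $\mathbf a^\top\mathbf a'=\langle a,a'\rangle+O(\kappa^2)$ w.o.p.

(iii) If $\mathbf u\in\mathbb C^N$ depends only on $X_1,\dots,X_N$, then $|\mathbf k^\top\mathbf u|\le C\kappa\|\mathbf u\|$ w.o.p.

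*Proof.* (i) For $\psi_x$, use (H2) and transitivity. For $Tf$, apply Lemma 6 to $V=\psi_{X_1}$.

(ii) After discarding a negligible event, the summands are $O(\rho)$, with total variance $O(\rho)$. Apply Bernstein's inequality with exponent $r=(\log n/\rho)^{1/2}\gg\log n$. The deviation is $O(\sqrt{\rho r}+\rho r)=O(\kappa^2)$. Also $n'/n=1+O(\kappa^2)$.

(iii) Let $\mathbf k'$ correspond to an independent copy of $X_0$. By (ii) and (H2), $|\mathbf k^\top\mathbf k'|\le C\kappa^2$ w.o.p. Apply Lemma 6, conditionally on the sample, to $\pm\operatorname{Re}\mathbf u$ and $\pm\operatorname{Im}\mathbf u$. Then average, using Jensen's inequality. ∎

**Lemma 8.** Let $a,a'$ be tame, $|z|\le C$, and $\eta=\operatorname{Im}z\ge(\log n)^{-3}$. Put $Z=\mathbf a^\top G\mathbf a'$, and let $\mathbb EZ$ be its mean in the Poisson model. Then, conditionally on $N=n'$ or unconditionally,
$$\|Z-\mathbb EZ\|_{L^2}\le C\kappa\eta^{-2},\qquad|Z-\mathbb EZ|\le C\kappa\eta^{-2}\log^3n\quad\text{w.o.p.}$$

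*Proof.* A superscript $(j)$ denotes deletion of point $j$. Let $\mathbf k_j$ be column $j$ of $H$ without its diagonal entry. Schur's complement formula gives
$$\frac{(G\mathbf a)_j}{G_{jj}}=\mathbf a_j+\mathbf k_j^\top G^{(j)}\mathbf a^{(j)},\qquad\delta_j:=Z-Z^{(j)}=\frac{(G\mathbf a)_j(G\mathbf a')_j}{G_{jj}}.\tag{2}$$
By Lemma 7, w.o.p. the first quantity is $O(\kappa/\eta)$ for every $j$. Hence
$$\sum_j|\delta_j|^2\le C\kappa^2\eta^{-2}\|G\mathbf a'\|^2\le C\kappa^2\eta^{-4}$$
on an event $\mathcal G$ of overwhelming probability.

Fix $N=n'$, and let $\mathbb E_j$ denote conditioning on $X_1,\dots,X_j$. Then
$$Z-\mathbb E[Z\mid N=n']=\sum_j(\mathbb E_j-\mathbb E_{j-1})\delta_j.$$
Replacing $\delta_j$ by $\delta_j1_{\mathcal G}$ changes this sum negligibly in $L^2$.

We use two standard inequalities for $r\ge2$ [Bu, Ga]. Burkholder's inequality states that $\|\sum d_j\|_r\le Cr\|(\sum|d_j|^2)^{1/2}\|_r$ for martingale differences. The dual Doob inequality states that $\|\sum\mathbb E_jY_j\|_{r/2}\le\frac r2\|\sum Y_j\|_{r/2}$ for $Y_j\ge0$. Together they bound the $L^r$ norm of the modified sum by $Cr^{3/2}\kappa\eta^{-2}$. Taking $r=2$ and $r=\log^2n$ gives both claims around the conditional mean.

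Finally, $|1/G_{jj}|=|z-\mathbf k_j^\top G^{(j)}\mathbf k_j|\le C/\eta$ w.o.p., so $\sum_j|\delta_j|\le C\eta^{-3}$ w.o.p. By exchangeability, the conditional means for consecutive values of $n'$ differ by $O(n^{-1}\eta^{-3})$. Each is therefore within $O(n^{-1/3}\eta^{-3})=O(\kappa\eta^{-2})$ of $\mathbb EZ$. ∎

## 4. An exact identity

For $u\in\mathbb C\setminus\operatorname{spec}T$, define
$$B=(u-T)^{-1},\qquad\alpha=\langle\psi_x,B\psi_x\rangle=\Phi_n(u)-u,\qquad\mathbf b=(\langle\psi_{X_0},B\psi_{X_j}\rangle)_{1\le j\le N},$$
$$S(z)=\mathbf k^\top G\mathbf k,\qquad U(z)=\mathbf k^\top G\mathbf b,\qquad R(z)=\frac1{z-S(z)}.$$
By Schur's formula,
$$R=\big[(z-H^+)^{-1}\big]_{00},\qquad R\,(\alpha+U)=e_0^\top(z-H^+)^{-1}\binom{\alpha}{\mathbf b}.\tag{3}$$

Given $X_0=x$, the vectors $\mathbf k$ and $\mathbf b$ are the sample vectors of $\psi_x$ and $TB\psi_x$. The conditional law of $(S,U)$ does not depend on $x$. Thus Lemma 8 applies to $S$, and also to $U$ when $u$ is a fixed regular point.

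We use the Mecke formula [LP, Theorem 4.1]: for integrable $F$,
$$\mathbb E\sum_{j=1}^NF\big(X_j,\{X_i\}_{1\le i\le N,\,i\ne j}\big)=n\,\mathbb EF\big(X_0,\{X_i\}_{1\le i\le N}\big).$$

**Lemma 9.** For all $z\notin\mathbb R$ and $u\notin\operatorname{spec}T$,
$$\mathbb E\big[u(\alpha+U)R-S-U\big]=0.\tag{4}$$

*Proof.* For a bounded function $Q$ of $T$, put
$$\mathcal T(Q)=\frac1n\mathbb E\sum_{i,j=1}^NG_{ij}\langle\psi_{X_i},Q\psi_{X_j}\rangle.$$
The Mecke formula and (3) give $\mathcal T(B)=\mathbb E[(\alpha+U)R]$. The $j$-th entries of $\mathbf k$ and $\mathbf b$ are $\psi_{X_j}(X_0)/\sqrt n$ and $(TB\psi_{X_j})(X_0)/\sqrt n$. Integrating over $X_0$ therefore gives $\mathbb ES=\mathcal T(I)$ and $\mathbb EU=\mathcal T(TB)$. Now use $uB=I+TB$. ∎

**Lemma 10.** If $z$ is as in Lemma 8 and $\kappa\eta^{-5}\to0$, then
$$\mathbb ES(z)=z-\omega_n(z)+O(\kappa\eta^{-5}).\tag{5}$$
For fixed $z\in\mathbb C^+$ and fixed regular $u$,
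$$\mathbb ES\to S_\infty:=z-\omega(z),\qquad\mathbb EU\to U_\infty:=\int\frac{\lambda\,d\pi(\lambda)}{(\omega(z)-\lambda)(u-\lambda)}.\tag{6}$$

*Proof.* First take $u=z-\mathbb ES$. Then $\operatorname{Im}u\ge\eta$ and $uR=1+(S-\mathbb ES)R$. So (4) becomes
$$\Phi_n(u)-z=\alpha-\mathbb ES=-\mathbb E\big[(S-\mathbb ES)R(\alpha+U)\big].$$
We have $|\alpha|^2+\mathbb E\|\mathbf b\|^2\le C\eta^{-2}$. By (3) and Lemma 8, the right side is $O(\kappa\eta^{-4})=o(\eta)$. Uniqueness gives $u=\omega_n(z+O(\kappa\eta^{-4}))$, and the bound on $\omega_n'$ gives (5).

For fixed $z$, it follows that $R\to1/\omega(z)$ in $L^2$. For a fixed regular $u$, the variable $U$ is bounded in $L^2$, so (4) yields
$$\frac u{\omega(z)}(\alpha+\mathbb EU)-S_\infty-\mathbb EU\to0.$$
Solving for $\mathbb EU$ gives (6). ∎

**Proposition 11.** With $N=n$, the following hold in probability.

(i) The empirical spectral distribution of $H$ converges to $\mathcal M_0$.

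(ii) Let $a$ be a unit eigenfunction of $T$ whose eigenvalue tends to $\lambda\ne0$. Then the spectral measure of $H$ at $\mathbf a$ converges to $\mathcal M_\lambda$.

(iii) Every open interval meeting $\Sigma$ contains an eigenvalue of $H$.

(iv) If the top eigenvalue of $T$ has multiplicity at least two, then $\lambda_2(H)\ge\max\Sigma-o(1)$.

*Proof.* Each $G_{jj}$ has the law of $R$ given $N=n-1$. So Lemmas 8 and 10 give (i).

For (ii), $a$ is tame by Lemma 7(i). Let $\lambda'$ be its eigenvalue and $Z=\mathbf a^\top G\mathbf a$. In the Poisson model, (2) and the Mecke formula give
$$\mathbb E\sum_j\mathbf a_j(G\mathbf a)_j/G_{jj}=1+\lambda'\,\mathbb EZ.$$
Since $S$ is independent of $X_0$, the Mecke formula also gives
$$\mathbb E\sum_j\mathbf a_j^2\,|1/G_{jj}-\omega(z)|^2=\mathbb E|S-S_\infty|^2\to0.$$
By Cauchy–Schwarz, $\omega(z)\mathbb EZ=1+\lambda'\mathbb EZ+o(1)$. Lemma 8 now gives $Z\to1/(\omega(z)-\lambda)$ in $L^2$, also conditionally on $N=n$. Together with $\|\mathbf a\|\to1$, this proves (ii).

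Part (iii) follows from (i), (ii) and Lemma 5(ii).

For (iv), let $E=\max\Sigma$. If $E\in\operatorname{supp}\mathcal M_0$, use (i). Otherwise $\mathcal M_{\max\Theta}$ has an atom at $E$. Take two orthonormal top eigenfunctions $a_1,a_2$ and a continuous bump $\phi\ge0$ at $E$. By (ii) and polarization, the $2\times2$ matrix of $\phi(H)$ on their sample vectors tends to a positive multiple of the identity. So $\phi(H)$ has rank at least two. ∎

## 5. Excluding outliers

Fix a regular $u$ and put $E=\Phi(u)$. If $(\lambda_i,\mathbf u_i)$ are the orthonormal eigenpairs of $H$, then $S$ and $U$ are the Cauchy transforms of
$$\nu=\sum_i(\mathbf u_i^\top\mathbf k)^2\delta_{\lambda_i},\qquad\xi=\sum_i(\mathbf u_i^\top\mathbf k)(\mathbf u_i^\top\mathbf b)\delta_{\lambda_i}.$$
By Lemma 7, $\|\mathbf k\|+\|\mathbf b\|\le C$ w.o.p. For every interval $I$,
$$|\xi|(I)\le\|\mathbf b\|\sqrt{\nu(I)},\qquad\mathbb E|\xi|(I)\le\|TB\|\,\mathbb E\nu(I).\tag{7}$$
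The first inequality is Cauchy–Schwarz. For the second, put $f=n^{-1/2}\sum_j(\mathbf u_i)_j\psi_{X_j}$. Then $\mathbf u_i^\top\mathbf k=f(X_0)$ and $\mathbf u_i^\top\mathbf b=(TBf)(X_0)$, and we apply Cauchy–Schwarz in $X_0$.

We say that **condition (L)** holds if the following are true for every regular $u$.

**(L1)** For each fixed $z\in\mathbb C^+$, both $S-\mathbb ES$ and $U-\mathbb EU$ are $o(1)$ w.o.p.

**(L2)** For some fixed open interval $J\ni E$ and some $\epsilon_n=o(1/\log n)$, we have $\nu(J)+|\xi|(J)\le\epsilon_n$ w.o.p.

The next proposition upgrades this weak bound on spectral mass to the absence of eigenvalues.

**Proposition 12.** Under (H1), (H2) and (L), each fixed compact set disjoint from $\Sigma$ contains no eigenvalue of $H$ w.o.p.

*Proof.* By compactness, it suffices to treat a neighborhood of $E=\Phi(u)$. Note that $u\ne0$.

Let $F=u(\alpha+U)R-S-U$. By (3), $F$ is the Cauchy transform of a finitely supported signed measure $\zeta$, of total variation at most $C(1+\|\mathbf k\|^2+\|\mathbf b\|^2)$. By (4),
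$$\mathbb E\zeta=0.\tag{8}$$

*Step 1: the spectrum outside $J$.* Let $S_{\rm out},U_{\rm out}$ be the transforms of $\nu,\xi$ restricted to $J^c$. W.o.p. they are bounded by a constant on a fixed disc about $E$. We choose the disc so that $S_\infty,U_\infty$ are also bounded and analytic on it.

By (L) and (6), $S_{\rm out}-S_\infty$ and $U_{\rm out}-U_\infty$ are $o(1)$ w.o.p. at each fixed point of the upper half-disc. By Montel's theorem, a bounded analytic function that is small enough on a suitable finite set of such points is uniformly small on the disc of half the radius. So both differences are uniformly $o(1)$ on that smaller disc, w.o.p.

Let $\mathcal G$ be an event of overwhelming probability on which this and (L2) hold.

*Step 2: nested intervals.* Fix small $\varepsilon,\delta>0$, to be chosen below. Take integers $K$ with $K/\log n\to\infty$ and $K\epsilon_n\to0$. Put
$$h=\frac{\delta}{K+1},\qquad I_j=[E-2\delta+jh,\ E+2\delta-jh]\quad(0\le j\le K+1).$$

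Fix $j\le K$. Choose a smooth $0\le\phi\le1$ that equals one on $I_{j+1}$ and is supported within distance $h/2$ of it, with $|\phi^{(r)}|\le Ch^{-r}$ for $r\le3$.

Split $S=S_{\rm near}+S_{\rm far}$ and $U=U_{\rm near}+U_{\rm far}$ according to $I_j$ and its complement. Put
$$m=\nu(I_j)+|\xi|(I_j),\qquad g=\frac1{z-S_{\rm far}},\qquad\mathcal Q=\operatorname{supp}\phi\times[-h,h]\subset\mathbb C.$$
On $\mathcal G$ we have $m\le\epsilon_n=o(h)$. On $\mathcal Q$, the far parts differ from the outer parts by at most $2\epsilon_n/h=o(1)$. For small $\delta$, the function $g$ is therefore analytic near $\mathcal Q$ and close to $1/u$.

Using $R=g+gRS_{\rm near}$ twice gives the exact expansion
$$F=F_0+c_1S_{\rm near}+c_2U_{\rm near}+F_2,\tag{9}$$
where $F_0$ is analytic near $\mathcal Q$ and
$$c_1=u(\alpha+U_{\rm far})g^2-1,\qquad c_2=ug-1,$$
$$F_2=ugR\,S_{\rm near}\big(g(\alpha+U_{\rm far})S_{\rm near}+U_{\rm near}\big).$$
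By (6), $\lim\alpha+U_\infty(E)=u\int(u-\lambda)^{-2}d\pi(\lambda)$. So if $\delta$ is small in terms of $\varepsilon$, and $n$ is large, then on $\mathcal G$
$$|c_1+\Phi'(u)|+|c_2|\le\varepsilon\quad\text{on }\mathcal Q.\tag{10}$$

*Step 3: the quadratic term.* Work on $\mathcal G$. Suppose $f$ is meromorphic near $\mathcal Q$, with only simple real poles. Write $[f]=\sum_x\phi(x)\operatorname{Res}_xf$. The function $F_2$ is of this kind, because every other term of (9) is.

Let $\chi$ be a smooth cutoff supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$. Put
$$\tilde\phi(x+iy)=\big(\phi(x)+iy\phi'(x)-\tfrac12y^2\phi''(x)\big)\chi(y/h).$$
The Cauchy–Pompeiu (Helffer–Sjöstrand) formula gives
$$[f]=-\frac1\pi\iint_{\mathcal Q}f\,\bar\partial\tilde\phi\,dx\,dy,\qquad|\bar\partial\tilde\phi|\le Cy^2/h^3.$$

We claim that
$$|R(x+iy)|\le C(1+m/|y|)\quad\text{on }\mathcal Q.\tag{11}$$
If $|gS_{\rm near}|\le1/2$, then $|R|\le2|g|$. Otherwise $|S_{\rm near}|\ge c$, and positivity of $\nu$ and Cauchy–Schwarz give
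$$|1/R|\ge|\operatorname{Im}S_{\rm near}|\ge|y|\,|S_{\rm near}|^2/m.$$
This proves (11).

By Minkowski's inequality, $\int(|S_{\rm near}|^2+|U_{\rm near}|^2)\,dx\le Cm^2/|y|$. Consequently
$$|[F_2]|\le C\int_0^h\frac{y^2}{h^3}\Big(1+\frac my\Big)\frac{m^2}{y}\,dy\le C\Big(\frac{m^2}h+\frac{m^3}{h^2}\Big)=o(1)\,m.\tag{12}$$

*Step 4: iteration.* Since $[F_0]=0$, equations (9), (10) and (12) show that on $\mathcal G$
$$\Big|\int\phi\,d\zeta+\Phi'(u)\int\phi\,d\nu\Big|\le2\varepsilon m.$$
Take expectations and use (7) and (8). Choose $\varepsilon$ so that $2\varepsilon(1+\|TB\|)\le\Phi'(u)/2$ for large $n$. We obtain
$$\mathbb E\nu(I_{j+1})\le\tfrac12\mathbb E\nu(I_j)+q_n,$$
where $q_n$ is negligible and does not depend on $j$. Since $K\gg\log n$, it follows that $\mathbb E\nu(I_K)$ is negligible.

Finally take $j=K$ and write $R=g+g^2S_{\rm near}+g^2RS_{\rm near}^2$. The estimate of Step 3 gives $\phi(H^+)_{00}=[R]\le Cm$ on $\mathcal G$. By the Mecke formula and (7),
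$$\mathbb E\operatorname{tr}\phi(H)=n\,\mathbb E\phi(H^+)_{00}$$
is negligible. This bounds the expected number of eigenvalues in $[E-\delta,E+\delta]$. ∎

Very large eigenvalues are excluded by rescaling.

**Lemma 13.** Let $\mathcal K$ be a family of pairs $(n,k)$ with $\sigma,\|T\|\le C$ and $\|k\|_\infty\le n^C$. Suppose every sequence of kernels $k/M$, with $(n,k)\in\mathcal K$ and $n,M\to\infty$, has a subsequence satisfying (H2) and (L). Then for every $D$ there is $M_0$ such that $\mathbb P(\|H\|\ge M_0)\le n^{-D}$ for all $(n,k)\in\mathcal K$ with $n\ge M_0$, where $N=n$.

*Proof.* The rescaled sequences satisfy (H1) with $\pi=0$ and $\Theta=\Sigma=\{0\}$. Hence, for all sufficiently large $n$ and $M$, the probability that $H$ has an eigenvalue of modulus in $[M,2M]$ is at most $n^{-D-1}$. Otherwise a sequence of counterexamples would contradict Proposition 12. Now sum over the $O(\log n)$ dyadic values $M\le n^{C+1}$. ∎

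**Lemma 14.** If $\rho\le(\log n)^{-200}$, then (L) holds.

*Proof.* Here $\kappa\le(\log n)^{-24}$, so Lemma 8 gives (L1).

Take $\eta=(\log n)^{-3}$ and a small interval $J\ni E$. By Lemmas 5(i), 8 and 10, $|\operatorname{Im}S(x+i\eta)|\le C\eta$ w.o.p. at all points of an $\eta$-grid in $J$. Also
$$\nu([x-\eta,x+\eta])\le2\eta|\operatorname{Im}S(x+i\eta)|.$$
Summing over the grid gives $\nu(J)\le C(\log n)^{-3}$. Then (7) gives (L2). ∎

*Proof of Theorem 4.* Lemma 14 applies to $k$ and to its rescalings $k/M$. Proposition 12 and Lemma 13 confine the spectrum to any neighborhood of $\Sigma$. Proposition 11(iii) gives the other inclusion. ∎

## 6. Orthogonal polynomials on the sphere

We use standard facts about spherical harmonics [AH]. Let $P_j=P_j^{(d)}$ be the Gegenbauer polynomials, normalized by $P_j(1)=1$. Let $N_j$ be the dimension of the space of harmonics of degree $j$. The polynomials $\sqrt{N_j}P_j$ are orthonormal for the law of $t$.

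Expand a kernel as
$$\sqrt n\,k(x,y)=\sum_jc_j\sqrt{N_j}P_j(\langle x,y\rangle).$$
By the Funk–Hecke formula, $T$ acts on harmonics of degree $j$ by $\theta_j=c_j\sqrt{n/N_j}$, and
$$\pi_n=\sum_jc_j^2\delta_{\theta_j},\qquad\langle\psi_x,\psi_y\rangle=\sum_jc_j^2P_j(\langle x,y\rangle).\tag{13}$$

Laplace's formula states that $P_j(x)=\mathbb E(x+i\sqrt{1-x^2}\,Y)^j$, where $Y$ is a coordinate of a uniform point of $S^{d-2}$. The quantity in parentheses has modulus at most one, so
$$|P_j(x)|\le\min\{1,\ |x|+(d-1)^{-1/2}\}\qquad(j\ge1).\tag{14}$$
We also have the cap bound $\mathbb P(t\ge x)\le e^{-dx^2/2}$ for $x\ge0$ [Ba]. It follows that every kernel with $c_0=0$ satisfies
$$|\langle\psi_{X_1},\psi_{X_2}\rangle|\le C\sigma^2d^{-1/2}\log n\quad\text{w.o.p.}\tag{15}$$
Only the $L^2$ norm of the kernel enters this estimate.

*Proof of Theorem 3.* The density of $\sqrt d\,t$ converges to the Gaussian density and is at most $Ce^{-x^2/4}$ for $d\ge6$. Its orthonormal polynomials converge coefficientwise to the Hermite polynomials. By dominated convergence, $c_j\to a_j$ for each $j\ge\ell$, and $\sigma^2\to\sum_{j\ge\ell}a_j^2$.

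The numbers $N_j$ increase with $j$, and $N_j\sim d^j/j!$ for fixed $j$. So (H1) holds with
$$\Theta=\{0,a_\ell\sqrt\gamma\},\qquad\pi=a_\ell^2\delta_{a_\ell\sqrt\gamma}+\Big(\sum_{j>\ell}a_j^2\Big)\delta_0.$$
Polynomial growth, the cap bound and (15) give (H2) with $\rho=n^{-c}$. Any nonzero point of $\Theta$ is an atom of $\pi$, so Lemma 5 gives $\Sigma=\operatorname{supp}\mathcal M_0$. Apply Theorem 4 and Proposition 11(i). ∎

## 7. Random geometric graphs

### 7.1 The threshold function

The density of $t$ is $C_d(1-x^2)^{(d-3)/2}$, with $C_d\asymp\sqrt d$. Integrate the Gegenbauer differential equation over $[\tau,1]$, and use $P_j'=\frac{j(j+d-2)}{d-1}P_{j-1}^{(d+2)}$. This gives
$$\mathbb E[P_j(t)1_{t\ge\tau}]=\beta\,P_{j-1}^{(d+2)}(\tau)\qquad(j\ge1).$$
For the kernel $k=(1_{\langle x,y\rangle\ge\tau}-p)/s$, we therefore have, by (14),
$$\sigma=\frac vs,\qquad c_1^2=w\sigma^2,\qquad\theta_1=\|T\|=\frac{n\beta}s,\qquad|\theta_j|\le\theta_1(\tau+d^{-1/2})\quad(j\ge2).\tag{16}$$

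Next, $\beta/p\ge\max\{\tau,\mathbb E|t|\}$. Since $\mathbb Et^2=1/d$ and $\mathbb Et^4\le3/d^2$, Hölder's inequality gives
$$\theta\ge\sqrt{np}\,\max\{\tau,(3d)^{-1/2}\},\qquad w\le C\sqrt p.\tag{17}$$

Finally, suppose $L=\log(1/p)\to\infty$. Then
$$\tau\sim\beta/p\sim\sqrt{2L/d}\ \text{ if }d\gg L,\qquad\tau\ge c\ \text{ if }d=O(L).\tag{18}$$
Indeed, the cap bound gives $\tau\le\sqrt{2L/d}$ and, after integration, $\beta/p\le\sqrt{2L/d}\,(1+1/(2L))$. Conversely, if $\tau\to0$ then $d\to\infty$, and integrating the density over $[\tau,\tau+d^{-1/2}]$ gives
$$L\le\tfrac12(1+o(1))(\sqrt d\,\tau+1)^2+C.$$
Both assertions in (18) follow.

### 7.2 Verifying condition (L)

**Proposition 15.** Let $np\ge c\log n$ and $s=M\max\{v,n\beta\}$, where $M\ge c$ and $Mnp/\log n\to\infty$. Every sequence of kernels
$$k=\frac{1_{\langle x,y\rangle\ge\tau}-p}{s}$$
has a subsequence satisfying (H1), (H2) and (L). Under the hypotheses of Theorem 2, the same holds for $k'=k-d\beta\langle x,y\rangle/s$.

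*Proof.* The kernel $k'$ is $k$ with its degree-one term removed. So (16) gives (H1) along a subsequence for both kernels. Note that $s^2/\log n\to\infty$. Along a further subsequence, one of the following three cases holds.

**Case 1: $np\ge(\log n)^{500}$.** Since $\sqrt d\,\beta\le1$, both kernels are $O(\log n/\sqrt{np})$ w.o.p. Also $\sigma^2\le C/\theta$. So (15) and (17) give $|\langle\psi_{X_1},\psi_{X_2}\rangle|\le C\log n/\sqrt{np}$ w.o.p. Lemma 14 applies.

In the remaining cases $np<(\log n)^{500}$, so $\log(1/p)\sim\log n$.

**Case 2: $d=O(\log n)$.** This case does not arise for $k'$. By (18), $s\ge c'Mnp\gg\log n$. Both $\|k\|_\infty$ and $\sigma^2$ are $O(1/s)$, which gives (H2).

The entries of $\mathbf k$ and $\mathbf b$ are $O(1/s)$, and their expected squared norms are $O(1/s)$. Chernoff's inequality gives $\|\mathbf k\|^2+\|\mathbf b\|^2\le C/s=o(1/\log n)$ w.o.p. This implies (L).

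**Case 3: $d\gg\log n$.** Both kernels have the form $(1_{\langle x,y\rangle\ge\tau}-e(x,y))/s$ with $\|e\|_\infty\le(\log n)^C/n$. For $k'$ this uses $\beta\le p$ and $d=O(np\log n)$, which follows from (18) and $\theta_*>0$. We may assume $np/s^2\to\varsigma^2$ for some $\varsigma\ge0$.

*Intersections of caps.* By the cap bound, there is $\epsilon'_n\to0$ such that w.o.p. all inner products between distinct sample points are at most $\epsilon_n'$ in modulus.

Fix $j$ and take points $x_1,\dots,x_j$ with this property. A common neighbor $y$ satisfies $\langle y,\sum x_i\rangle\ge j\tau$. By the cap bound and (18), the set of common neighbors has measure at most
$$\exp\Big(-\frac{jd\tau^2}{2(1+j\epsilon_n')}\Big)=n^{-j+o(1)}.\tag{19}$$

Taking $j=2$ gives $|\langle\psi_{X_1},\psi_{X_2}\rangle|\le n^{-1+o(1)}$ w.o.p., so (H2) holds. Moreover,
$$\|T\psi_x\|_2^2=n\,\mathbb E\langle\psi_x,\psi_{X_1}\rangle^2\to0.$$
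Thus $\pi=\varsigma^2\delta_0$, and every $E\notin\Sigma$ has $|E|>2\varsigma$. Lemma 7(ii) also gives $\|\mathbf b\|=o(1)$ w.o.p., which proves (L1) for $U$.

*Neighborhoods are almost trees.* Put $\ell=\lceil(\log\log n)^2\rceil$. Consider the ball of radius $\ell+1$ about vertex $0$, with a breadth-first spanning tree.

Fix $r$, and suppose the ball has at least $r$ non-tree edges. Take $r$ of them, together with the tree paths from $0$ to their endpoints. This graph has $b\le2r(\ell+1)$ vertices other than $0$. In breadth-first order, vertex $i$ has $j_i\ge1$ earlier neighbors, and $\sum_i(j_i-1)=r$.

There are at most $\sum_b(b+1)^{b+2r}=n^{o(1)}$ such ordered graphs. Integrate out the vertices in reverse order, using (19) at the at most $r$ vertices with $j_i\ge2$. The expected number of copies of each graph, with all inner products at most $\epsilon_n'$, is then at most $(np)^bn^{-r+o(1)}=n^{-r+o(1)}$.

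Since $r$ is arbitrary and $s\to\infty$, the ball has $o(s)$ non-tree edges w.o.p. By Bernstein's inequality, all degrees are $np+o(s^2)$ w.o.p.

*Moments of $\nu$.* Let $A$ now denote the adjacency matrix on $\{1,\dots,N\}$, and let $\mathbf y$ be the indicator of the neighbors of $0$. Write $sH=A-\mathcal E$.

W.o.p., for $i\le\ell$ we have $\|A^i\mathbf y\|_1\le n^{o(1)}$, and hence $\|\mathcal EA^i\mathbf y\|\le n^{-1/2+o(1)}$. Also $\|s\mathbf k-\mathbf y\|\le n^{-1/2+o(1)}$ and $\|A-\mathcal E\|^\ell\le n^{o(1)}$. Telescoping gives
$$\|H^j\mathbf k-s^{-j-1}A^j\mathbf y\|\le n^{-1/2+o(1)}\qquad(j\le\ell).\tag{20}$$

Only edges of the ball contribute to $A^j\mathbf y$. The restriction of $A$ to the ball differs by $o(s)$ in norm from the adjacency matrix of the spanning tree with its root removed.

For fixed $j$, counting walks in this forest gives, w.o.p.,
$$\mathbf k^\top H^{2j}\mathbf k=\frac1{j+1}\binom{2j}{j}\varsigma^{2j+2}+o(1),\qquad\mathbf k^\top H^{2j+1}\mathbf k=o(1).$$
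These limits are the moments of a deterministic compactly supported measure. This proves (L1) for $S$.

A forest of maximum degree $\Delta$ has adjacency norm at most $2\sqrt\Delta$. So (20) also gives
$$\|H^\ell\mathbf k\|\le C(2\varsigma+o(1))^\ell+n^{-1/2+o(1)}\quad\text{w.o.p.}$$
Choose $J\ni E$ with $E'=\inf_{x\in J}|x|>2\varsigma$. Then w.o.p.
$$\nu(J)\le(E')^{-2\ell}\|H^\ell\mathbf k\|^2\le Ce^{-c\ell}\le(\log n)^{-3}.$$
Now (7) gives (L2). ∎

### 7.3 Proof of Theorem 1

(a) Apply Lemma 13 to the family of all threshold kernels with $np\ge c\log n$ and $s=\max\{v,n\beta\}$. Proposition 15 verifies its hypothesis. Bounded values of $n$ are absorbed into the constant $C$.

(b) It suffices to argue along subsequences. For the two choices of $s$ below, part (a) and Propositions 11, 12 and 15 give
$$\operatorname{spec}(\bar A/s)\to\Sigma,\qquad\lambda_2(\bar A/s)\to\max\Sigma.$$
For the second limit, the top eigenspace of $T$ contains the $d$ coordinate functions.

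Suppose first that $\theta\to\theta_*<\infty$ and $w\to w_*$. Take $s=v$. By (17), $\tau\to0$ and $d\to\infty$. So (13) and (16) give
$$\Theta=\{0,\theta_*\},\qquad\pi=w_*\delta_{\theta_*}+(1-w_*)\delta_0.$$
The quantity $\Lambda$ is continuous in $(\theta,w)$, so Lemma 5(iii) gives $\max\Sigma=\lim\Lambda$. Since $\Phi(-u)\ge-\Phi(u)$ for $u>\theta_*$, we also have $\min\Sigma\ge-\max\Sigma$.

If instead $\theta\to\infty$, take $s=n\beta=\theta v$. Then $\pi=0$ and $1\in\Sigma=\Theta\subset[-1,1]$, while $\theta\le\Lambda\le\theta+2$.

In both cases, $\|\bar A\|$ and $\lambda_2(\bar A)$ are $(1+o(1))\Lambda v$. Since $A=\bar A+p\mathbf 1\mathbf 1^\top-pI$, Weyl's inequalities give
$$\lambda_2(\bar A)-p\le\lambda_2(A)\le\max_{i\ge2}|\lambda_i(A)|\le\|\bar A\|+p.\tag{21}$$
This proves (b).

(c) By (17), $w\to0$, so $\Lambda\sim\inf_{u>\theta}(u+1/u)$. By (18), $\theta^2\sim2np\log(1/p)/d$ when $d\gg\log(1/p)$. When $d=O(\log(1/p))$, both of these quantities tend to infinity, by (17) and (18). The claims now follow from (b) and (21). ∎

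### 7.4 Proof of Theorem 2

The matrix $W/s$ has kernel $k'$. Here $\tau\to0$, $d\to\infty$, $w\to0$ and $d/n=w/\theta^2\to0$.

Take $s=v$ if $\theta_*<\infty$, and $s=n\beta$ otherwise. By (16), the kernel $k'$ has $\Theta=\{0\}$. Its measure $\pi$ is $\delta_0$ in the first case and $0$ in the second, so $\Sigma$ is $[-2,2]$ or $\{0\}$ respectively. Propositions 11, 12 and 15 and Lemma 13 give the assertion about $\|W\|$.

Put $H=\bar A/s$. The coordinate eigenfunctions $\sqrt d\,x_i$ have sample vectors $\mathbf x_i=\sqrt{d/n}\,\mathbf Xe_i$, and
$$\frac{\|\Pi\mathbf X\|_F^2}{\|\mathbf X\|_F^2}=\frac1d\sum_{i=1}^d\mathbf x_i^\top\Pi\,\mathbf x_i.$$
The spectral measures of $H$ at the vectors $\mathbf x_i$ are identically distributed. By the $L^2$ convergence in the proof of Proposition 11(ii), their average converges in probability. The limit is $\mathcal M_{\theta_*}$ if $\theta_*<\infty$, and $\delta_1$ if $\theta_*=\infty$.

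Suppose $\theta_*<\infty$. Since $\mathbf X\mathbf X^\top$ has rank at most $d$ and $d\beta/s\to0$, the bound on $W$ gives $\lambda_{d+1}(H)\le2+o(1)$. By Proposition 11(i), the limiting spectral distribution of $H$ is the semicircle law. As $d=o(n)$, this gives $\lambda_d(H)\ge2-o(1)$. So for every $\varepsilon>0$, with probability tending to one,
$$1_{(2+\varepsilon,\infty)}(H)\preceq\Pi\preceq1_{(2-\varepsilon,\infty)}(H).$$

Here $\omega(z)=(z+\sqrt{z^2-4})/2$. If $\theta_*\le1$, then $\mathcal M_{\theta_*}$ has no mass on $[2,\infty)$. If $\theta_*>1$, its only mass there is an atom of size $1-\theta_*^{-2}$ at $\theta_*+1/\theta_*$. Letting $\varepsilon\to0$ gives the claim.

If $\theta_*=\infty$, the same rank argument gives $\lambda_{d+1}(H)\le o(1)$. Hence $\Pi\succeq1_{(1/2,\infty)}(H)$ with probability tending to one, and the overlap tends to one. ∎
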